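\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\newcommand{\s}{\mathsf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\title[Totally geodesic submanifolds in cohomogeneity one]{Totally geodesic submanifolds of the cohomogeneity one nearly K\"ahler 6-manifolds and their $\s{G}_2$-cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the classification of totally geodesic submanifolds from the homogeneous nearly K\"ahler $6$-manifolds to all complete ones of cohomogeneity one, including the examples of Foscolo and Haskins. The maximal ones are $J$-holomorphic or Lagrangian, so their cones are calibrated. This is a global phenomenon: every K\"ahler angle in $(0,\pi/2)$ is attained by a maximal totally geodesic sphere in some incomplete structure of cohomogeneity one.
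\end{abstract}
\maketitle

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ is \emph{nearly K\"ahler} if $(\nabla_XJ)X=0$ for every $X$. In this article all such manifolds are six-dimensional and not K\"ahler. They are Einstein, and with the normalization $\operatorname{Ric}=5g$ the holonomy of the Riemannian cone $\widehat M$ lies in $\s G_2$~\cite{Bar}.

By Butruille~\cite{But}, the simply connected homogeneous examples are $\s S^6$, $\C\s P^3$, $\s F(\C^3)$ and $\s S^3\times\s S^3$. Podest\`a and Spiro~\cite{PS} determined the possible actions of cohomogeneity one. Apart from the round sphere, the group is $\s G=\s{SU}(2)\times\s{SU}(2)$, and there are two singular orbits, which are spheres of dimension two or three. Foscolo and Haskins~\cite{FH} proved that inhomogeneous structures of this kind exist on $\s S^6$ and $\s S^3\times\s S^3$. No closed formula for them is known. Very recently, Zhou~\cite{Zhou} has constructed compact examples of cohomogeneity two.

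Lorenzo-Naveiro and Rodr\'iguez-V\'azquez~\cite{LR} classified the totally geodesic submanifolds of the homogeneous examples and of their cones, completing earlier work on the Lagrangian and $J$-holomorphic cases, for which we refer to their introduction. Ferreira~\cite{Fer} has since treated some homogeneous twistor spaces of higher dimension. Recall that a surface with orthonormal frame $e,f$ has \emph{K\"ahler angle} $\varphi\in[0,\pi/2]$ if $|\langle Je,f\rangle|=\cos\varphi$. The lists in~\cite{LR} show that, outside the round sphere, a maximal totally geodesic submanifold is $J$-holomorphic or Lagrangian, so that only the angles $0$ and $\pi/2$ occur. It is asked in~\cite{LR} whether this remains true without homogeneity.

Our main result is the classification in cohomogeneity one. It requires no numerical information on the metrics, nor the conjecture of~\cite{FH} that there are only two inhomogeneous ones. Submanifolds are connected, immersed and proper, and are identified with their coverings.

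\begin{thmx}\label{th:A}
Let $M$ be a complete, simply connected, inhomogeneous nearly K\"ahler $6$-manifold of cohomogeneity one. A complete submanifold of dimension $d\ge2$ is totally geodesic precisely when it is $\s G$-congruent to one of those in Table~\ref{table}. All of them are maximal, except those in the last row.
\end{thmx}

\begin{table}[ht]
\centering\small
\caption{Totally geodesic submanifolds of dimension $d\geq 2$. All spheres are round, and $K$ is their curvature.}\label{table}
\begin{tabular}{llll}
\toprule
Submanifold & Relation with $J$ & Description & Occurs\\
\midrule
$\s S^3$ & Lagrangian & Singular orbit, $K>9/4$ & Once or twice\\
$\s L$ & Lagrangian & Contains normal geodesics & Once\\
$\s L'$ & Lagrangian & In a principal orbit & Iff the singular orbits\\
 & & & are congruent\\
$\s S^2$ & $J$-holomorphic & Singular orbit, $K>4$ & At most once\\
$\s S^2_1$ & $J$-holomorphic & In a principal orbit, $3<K<4$ & Once\\
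$\s S^2_2$ & $J$-holomorphic & In a principal orbit, $2<K<3$ & Once\\
$\s Z$ & $J$-holomorphic & Fixed by a principal isotropy group & Once\\
Great sphere & Totally real & In a singular orbit $\s S^3$ & Once for each $\s S^3$\\
\bottomrule
\end{tabular}
\end{table}

Together with~\cite{LR}, this answers the question above affirmatively in cohomogeneity at most one.

\begin{corx}\label{cor:B}
Let $M$ be a complete, simply connected nearly K\"ahler $6$-manifold of non-constant curvature and cohomogeneity at most one.
\begin{enumerate}[\rm (i)]
\item A maximal totally geodesic submanifold of $M$ of dimension at least two is a $J$-holomorphic curve or is Lagrangian.
\item The maximal totally geodesic submanifolds of $\widehat M$ of dimension at least three are the cones over those in {\rm(i)}. In particular, they are associative or coassociative.
\end{enumerate}
\end{corx}

If $M$ is not required to be complete, the answer is negative, even for compact submanifolds and with the same symmetry group.

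\begin{thmx}\label{th:C}
For every $\varphi\in(0,\pi/2)$ there is a $\s G$-invariant nearly K\"ahler structure on the product of an interval with $\s S^2\times\s S^3$ whose cone has holonomy equal to $\s G_2$, and which contains a maximal totally geodesic round $2$-sphere with K\"ahler angle $\varphi$.
\end{thmx}

In dimensions three and four, most of the conclusion needs no symmetry.

\begin{thmx}\label{th:D}
A complete totally geodesic submanifold of dimension three or four in any nearly K\"ahler $6$-manifold is Lagrangian or has constant curvature $1$.
\end{thmx}

We do not settle whether Corollary~\ref{cor:B} holds for every complete $M$ of non-constant curvature. Hypersurfaces are excluded by~\cite[Theorem~6.7]{LR}, so the cases left open are surfaces and the submanifolds of curvature $1$ in Theorem~\ref{th:D}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} expresses the connection and the curvature of an invariant structure through three functions that solve a polynomial system. In Section~\ref{sec:ode} we prove that its complete inhomogeneous solutions obey certain inequalities. Section~\ref{sec:surf} contains the tools for totally geodesic surfaces, and Section~\ref{sec:ex} describes the examples. The theorems are proved in Section~\ref{sec:proofs}.

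\section{Preliminaries}\label{sec:prelim}

\subsection{The structure equations}
Nearly K\"ahler structures are real analytic. A special unitary frame $(E_0,E_1,E_2)$ identifies a tangent space with $\C^3$ and $J$ with $i$. The dual coframe $\theta$ and the $\mathfrak{su}(3)$-valued form $\kappa$ of the canonical Hermitian connection $\bar\nabla$ satisfy
\begin{equation}\label{eq:str}
\begin{aligned}
d\theta_j&=-(\kappa\wedge\theta)_j+\bar\theta_{j+1}\wedge\bar\theta_{j+2}\qquad(j\in\mathbb Z_3),\\
d\kappa+\kappa\wedge\kappa&=\tfrac34\,\theta\wedge\theta^*-\tfrac14\operatorname{tr}(\theta\wedge\theta^*)+\W(\theta\wedge\theta^*),
\end{aligned}
\end{equation}
see~\cite{Bry}. Scalars stand for multiples of the identity. The operator $\W$ on $3\times3$ matrices has the symmetries of a Ricci-flat K\"ahler curvature tensor. In particular, it kills the identity and is a self-adjoint endomorphism of the traceless Hermitian matrices, and its eigenvalues will always refer to this space. The torsion $T(u,v)=\overline{u\times v}$ is $\bar\nabla$-parallel, the Levi-Civita connection is $\nabla=\bar\nabla-\frac12T$, and
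\[
R(u,v)w=\langle v,w\rangle u-\langle u,w\rangle v+W(u,v)w,\qquad W(u,v)=\W(uv^*-vu^*).
\]
The tensor $W$ is also the curvature of $\widehat M$.

\subsection{Structures of cohomogeneity one}
Consider a $\s G$-invariant structure on the product of an interval with $\s G/\Delta\s U(1)$, and let $t$ be the arc length normal to the orbits. A dot denotes $d/dt$. We only use frames with $E_0=\partial_t$, and write
\[
\xi=iE_0,\qquad\theta_0=dt+i\eta,\qquad\Hor=\C E_1\oplus\C E_2.
\]
The isotropy group permutes these frames transitively, acting by $\operatorname{diag}(1,\lambda,\bar\lambda)$. Its generator $I=\operatorname{diag}(0,i,-i)$ is a second complex structure on $\Hor$, with complex coordinates $(z_1,\bar z_2)$. Comparing weights and using $d\Re\theta_0=0$, we get $\kappa_{12}=0$ and
\begin{equation}\label{eq:kappa}
\kappa_{10}=a_1\theta_1+b_1\bar\theta_2,\quad \kappa_{20}=a_2\theta_2-b_2\bar\theta_1,\quad \kappa_{00}=il\eta,\quad \kappa_{11}=i\alpha-\tfrac i2l\eta.
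\end{equation}
Here $\alpha$ is a connection form on the circle bundle of frames, the coefficients depend only on $t$, the functions $a_1,a_2,l$ are real, and $b_1+b_2=1$. The $10$ and $20$ entries of the curvature in~\eqref{eq:str} have type $(1,1)$, which means that
\begin{equation}\label{eq:ab}
\dot a_j=(l-2a_j)a_j-2b_j,\qquad \dot b_j=2a_j-2(a_{3-j}+l)b_j\qquad(j=1,2).
\end{equation}
Thus the $b_j$ are real and $l=a_1b_1+a_2b_2$. Put
\[
a_1=h-p,\quad a_2=h+p,\quad b_1=\tfrac12-q,\quad b_2=\tfrac12+q,\quad y=1-4p^2.
\]
Then $l=h+2pq$, and~\eqref{eq:ab} becomes the following version of the system of~\cite{FH}:
\begin{equation}\label{eq:ode}
\dot h=-1-h^2-2p^2+2hpq,\quad \dot p=-3hp-2q(1-p^2),\quad \dot q=3p-4hq-4pq^2 .
\end{equation}
Exchanging the indices $1$ and $2$ sends $(h,p,q)$ to $(h,-p,-q)$. Reversing $t$, by means of $\operatorname{diag}(-1,1,-1)$, sends it to $(-h,-p,q)$.

The $10$, $20$ and $12$ entries of~\eqref{eq:str} and the symmetries of $\W$ give
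\begin{equation}\label{eq:W}
\begin{aligned}
\W(X)_{10}&=w_1X_{10}-CX_{02},&\W(X)_{00}&=w_1(X_{11}-X_{00})+w_2(X_{22}-X_{00}),\\
\W(X)_{20}&=w_2X_{20}-CX_{01},&\W(X)_{11}&=w_1(X_{00}-X_{11})+D(X_{11}-X_{22}),\\
\W(X)_{12}&=-DX_{12},&\W(X)_{22}&=w_2(X_{00}-X_{22})+D(X_{22}-X_{11}),
\end{aligned}
\end{equation}
where
\begin{align*}
A&=p^2-q^2-2hpq,& B&=-lp-qy=-hp-q(1-2p^2),\\
C&=2(p-lq),& D&=1+h^2-p^2-q^2=\tfrac34+a_1a_2+b_1b_2,\\
w_2&=A-B,& w_1&=A+B=\tfrac14-b_2^2+a_1b_2(a_1-a_2).
\end{align*}
We record some identities, all checked by substitution and~\eqref{eq:ode}:
\begin{equation}\label{eq:alg}
2A=pC+2qB,\qquad a_2(w_1+D)-a_1(w_2+D)=C,
\end{equation}
\begin{equation}\label{eq:der}
\begin{aligned}
\dot y&=24p^2l+16pqy,&\dot l&=-(1+4q^2)y-(l+8pq)l,\\
\dot A&=-8hA+4pB-2qC,&\dot B&=(8pq-4h)B-yC,\\
\dot C&=-5lC+2(1-4q^2)B,&\dot D&=2(l-2h)D-3qC,\\
\dot w_1&=-2a_1(3w_1+w_2)-2b_2C,\quad&\dot w_2&=-2a_2(w_1+3w_2)+2b_1C.
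\end{aligned}
\end{equation}
Moreover, with $\Lambda=1+l^2(1-4q^2)$,
\begin{equation}\label{eq:C0}
(D,w_1,w_2)=\Lambda\,(1-q^2,\,-q-q^2,\,q-q^2)\qquad\text{wherever }C=0.
\end{equation}

The shape operator $S=\nabla\partial_t$ satisfies $S\xi=l\xi$. On $\Hor$, in the coordinates $(z_1,\bar z_2)$ and for $|\lambda|=1$,
\begin{equation}\label{eq:ops}
S=\begin{pmatrix}a_1&-q\\-q&a_2\end{pmatrix},\quad
\nabla\xi=i\begin{pmatrix}a_1&1-q\\1+q&-a_2\end{pmatrix},\quad
W(\cdot,\lambda E_0)\lambda E_0=\begin{pmatrix}w_1&\lambda^2C\\\bar\lambda^2C&w_2\end{pmatrix}.
\end{equation}
The second matrix has determinant $D$. Given $z\in\C^3$, we abbreviate $\rho=z_1z_2$. For $z\in\Hor$,
\begin{equation}\label{eq:forms}
\begin{gathered}
\langle Sz,z\rangle=a_1|z_1|^2+a_2|z_2|^2-2q\Re\rho,\\
\langle\nabla_z\xi,z\rangle=-2q\Im\rho,\qquad
\langle\nabla_z\xi,Iz\rangle=a_1|z_1|^2-a_2|z_2|^2+2\Re\rho.
\end{gathered}
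\end{equation}
Along a geodesic we use frames with $\alpha=0$, and a prime denotes the derivative with respect to its parameter $s$. Its velocity $z$ satisfies $z'=-\kappa(z)z$.

\subsection{The singular orbits}
From now on, unless otherwise stated, $M$ is as in Theorem~\ref{th:A}. By~\cite[Theorem~1.1]{PS}, see also~\cite[Table~1]{FH}, it has principal orbits $\s G/\Delta\s U(1)$ and two singular orbits. Each of these is $\s S^3=\s G/\Delta\s{SU}(2)$ or, up to the order of the factors, $\s S^2=\s G/(\s U(1)\times\s{SU}(2))$. The isotropy representations show that they are totally geodesic, that $\s S^3$ is Lagrangian, and that $\s S^2$ is $J$-holomorphic.

Let $\Theta$ be transposition with respect to the quadratic form $z_0^2+2z_1z_2$, and let $\Pi=E_1E_1^*$. For traceless $X$ put
\[
\W_3(X)=\tfrac14(X-4\Theta X),\qquad \W_2(X)=\tfrac14\bigl(X-4(\Pi X+X\Pi)+X_{11}(20\Pi-4)\bigr).
\]

\begin{lemma}\label{lem:hom}
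None of the pairs $(a_1,b_1)$, $(a_2,b_2)$, $(l,y)$ vanishes on a principal orbit.
\end{lemma}
\begin{proof}
By~\eqref{eq:ab} and~\eqref{eq:der}, the pair would vanish identically. Up to exchanging indices, $a_1=b_1=0$, or $l=0$ and $p=\frac12$. In the first case $\W=\W_2$ and $\kappa$ commutes with $\Pi$. In the second, $\W=\W_3$ and $\kappa$ preserves $z_0^2+2z_1z_2$. So $\bar\nabla$ has parallel torsion and curvature, and $M$ is homogeneous by the Ambrose--Singer theorem.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $t$ be the distance to a singular orbit. After exchanging indices if necessary, the following holds for some nonzero numbers $\delta$ and $\eps$.
\begin{enumerate}[\rm (i)]
\item If the orbit is $\s S^3$, then $\eps=1+4\delta$, $\W|_{t=0}=\eps\W_3$ and, with $\beta=\frac67\delta t^2$,
\begin{gather*}
h,-q=\tfrac1{2t}+O(t),\qquad p=\tfrac12-\delta t^2+O(t^3),\qquad l=4\delta t+O(t^2),\\
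B=-\tfrac47\delta\eps t^3+O(t^4),\qquad (A,C,D)=\eps\bigl(\tfrac14-3\beta,\ 1-11\beta,\ \tfrac34-5\beta\bigr)+O(t^3).
\end{gather*}
\item If the orbit is $\s S^2$, then $\eps=1+\frac43\delta$, $\W|_{t=0}=\eps\W_2$ and
\begin{gather*}
a_2,l=\tfrac1t+O(t),\quad a_1=\delta t+O(t^2),\quad b_1=\tfrac13\delta t^2+O(t^3),\quad C=-\tfrac16\delta\eps t^3+O(t^4),\\
(w_1,w_2,D)=\eps\bigl(-\tfrac34+2\delta t^2,\ \tfrac14-\tfrac12\delta t^2,\ \tfrac34-\delta t^2\bigr)+O(t^3).
\end{gather*}
\end{enumerate}
\end{lemma}
\begin{proof}
Along a normal geodesic the frame extends analytically to $t=0$, so $\W$ is analytic and $S$ is meromorphic there. Since the orbit is totally geodesic, in a parallel frame $S$ is $1/t$ times the projection onto the normal space, plus $O(t)$.

(i) The normal space is Lagrangian. Hence $l=O(t)$, $p=O(1)$, and $h$ and $|q|$ equal $\frac1{2t}+O(t)$. We arrange that $q<0$, so that the tangent space is $\{\Re z_0=0,\ z_2=-\bar z_1\}$. Now $l=h+2pq$ gives $p=\frac12+O(t^2)$, which defines $\delta$. The equation for $\dot y$ gives $l$, whence $C(0)=\eps$. The equations for $\dot B$ and $\dot C$ give $B$ and $C$, and~\eqref{eq:alg} gives $A$ and $D$.

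Take the largest $n$ with $y=O(t^n)$ and $l=O(t^{n-1})$, which is finite by Lemma~\ref{lem:hom}. The corresponding coefficients satisfy $(n+4)y_n=6l_{n-1}$ and $(n-3)l_{n-1}=-y_n$. Thus $n=2$ and $\delta\neq0$. The equation for $\dot B$ shows that $B=O(t^3C)$, so $\dot C=O(tC)$. If $\eps=0$, then $B$ and $C$ vanish identically, and $\W=0$ by~\eqref{eq:alg}. This is excluded.

(ii) We arrange that the tangent space is $\C E_1$. This gives $a_2$ and $l$, and $a_1=O(t)$, which defines $\delta$. From $l=a_2+b_1(a_1-a_2)$ we get $b_1=O(t^2)$, and the expansions follow from~\eqref{eq:ab}, \eqref{eq:der} and~\eqref{eq:alg}. By~\eqref{eq:ab}, $b_1=O(ta_1)$ and $\dot a_1=(\frac1t+O(t))a_1$, so $\delta\ne0$ by Lemma~\ref{lem:hom}. Finally $C=O(t^3B)$ and $\dot B=O(tB)$, so $\eps\neq0$ as before.
\end{proof}

\section{Complete structures of cohomogeneity one}\label{sec:ode}

This section proves the global information that the classification needs. Part (iii) is what rules out the spheres of Theorem~\ref{th:C}.

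\begin{proposition}\label{prop:ode}
At least one singular orbit is $\s S^3$, and $\delta>0$ at both. Measure $t$ from an orbit $\s S^3$ as in Lemma~\ref{lem:exp}. Then, on the principal orbits:
\begin{enumerate}[\rm (i)]
\item $B<0$ and $D>0$;
\item each of $h,a_1,a_2$ has exactly one zero, and $0<q<\frac12$ at every zero of $h$, $a_1$, $a_2$ or $C$;
\item $a_1a_2>0$ at every zero of $q$.
\end{enumerate}
\end{proposition}

The function $h$ goes from $+\infty$ to $-\infty$, and $\dot h<0$ where $h=0$. So $h$ has a single zero, which cuts $M$ into two \emph{halves}. The idea of matching halves comes from~\cite{FH}, where the cut is made at the orbit of maximal volume. We parametrize each half by $t\in(0,t_*]$ as in Lemma~\ref{lem:exp}, so that $h>0$ before $t_*$. According to the values at $t_*$, we say that a half has
\begin{center}
\begin{tabular}{ll}
type I & if $|p|>\frac12$, $pq<0$ and $pAC>0$,\\
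type II & if $|q|\ge\frac12$, $pq>0$ and $pAC<0$,\\
type III & if $|p|<\frac12$ and $0<q<\frac12$.
\end{tabular}
\end{center}
We repeatedly use that a solution of $\dot f=af+b$ with $b\geq0$ stays positive once it is positive.

\begin{lemma}\label{lem:I}
A half around $\s S^3$ with $\delta<0$ has type {\rm I}.
\end{lemma}
\begin{proof}
For small $t$ we have $p>\frac12$, $l<0$ and $\eps A,\eps B,\eps C>0$. Suppose this holds on $(0,t_1)$ with $t_1\le t_*$. There $q<0$, since $2pq=l-h$. By~\eqref{eq:der}, the inequalities $y<0$, $\eps B>0$ and $\eps A>0$ hold at $t_1$, and then so does $\eps C>0$, by~\eqref{eq:alg}. If $l(t_1)=0$, then $BC=-2pqy\le0$ at $t_1$, which is false. So all the inequalities persist up to and including $t_*$.
\end{proof}

\begin{lemma}\label{lem:II}
Suppose that, at some point of a half, $a_1<0$, $b_1\le0$, and $-A,-B,C$ are nonzero and have the same sign. Then the half has type {\rm II}. This applies to a half around $\s S^2$ with $\delta<0$.
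\end{lemma}
\begin{proof}
Suppose the conditions hold on an interval with right endpoint $t_1\le t_*$. There $p>h\ge0$ and $q\ge\frac12$. By~\eqref{eq:ab} and~\eqref{eq:der}, $b_1(t_1)<0$, and $C$ and $A$ keep their signs at $t_1$. By~\eqref{eq:alg}, so does $B$. If $a_1(t_1)=0$, then $C=4hb_1(1+q)\le0$ and $A+B=\frac14-b_2^2<0$, which contradicts the signs. Hence the conditions persist up to $t_*$.
\end{proof}

\begin{lemma}\label{lem:start}
In a half around $\s S^3$ with $\delta>0$, the function $q$ has a first zero $t_0<t_*$, and $3h>y$ at $t_0$. On $(0,t_0]$ we have $0<p<\frac12$, $C>0$, $B<0$ and $D>0$.
\end{lemma}
\begin{proof}
Let $\Phi=3lp+y(2q-p)=-\dot p-py$. For small $t$ we have $0<p<\frac12$ and $\Phi>0$. While these hold and $q\le0$, we get $l>0$, $h\ge l$ and $-3lp\le\dot p<0$, so $p$ cannot reach $0$ or $\frac12$. At a zero of $\Phi$, eliminating $l$ gives
\[
3p\,\dot\Phi=2y\bigl(6(1-p^2)q^2+(1+8p^2)pq+2p^2(2-5p^2)\bigr)\ge2y\bigl(\tfrac92q^2-3p|q|+\tfrac32p^2\bigr)>0.
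\]
So $\Phi$ cannot reach $0$ either, and $h>0$ as long as $q\leq 0$. This gives $t_0$, where $\Phi=p(3h-y)$. On $(0,t_0]$ we have $C=2(p-lq)>0$, and the signs of $B$ and $D$ follow from~\eqref{eq:der} and Lemma~\ref{lem:exp}.
\end{proof}

For a half around $\s S^2$ we put $t_0=0$.

\begin{lemma}\label{lem:psi}
In a half with $\delta>0$, if $0\le q\le\frac12$ on $(t_0,t_1]$, then $p(t_1)>-\frac8{49}$.
\end{lemma}
\begin{proof}
The function $\psi=\frac{2hq}{3-4q}-p$ is at least $-p$, has a limit $\le0$ at $t_0$, and satisfies
\[
(3-4q)\dot\psi=4q(1-2q)-\bigl(h(15-4q)-pq(10-8q)\bigr)\psi.
\]
Where $\psi\ge0$ we have $p\le2hq$, so $pq(10-8q)\le6hq$ and the large bracket is at least $5h(3-4q)$. Also $4q(1-2q)\le\frac27(3-4q)$, since $28q^2-18q+3>0$. Finally $\dot h\le-1$, so $h(t)\ge t_1-t$. Therefore $\dot\psi\le\frac27-5(t_1-t)\psi$ where $\psi\ge0$, and
\[
\psi(t_1)\le\tfrac27\int_0^\infty e^{-5s^2/2}\,ds=\tfrac27\sqrt{\pi/10}<\tfrac8{49}.\qedhere
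\]
\end{proof}

\begin{lemma}\label{lem:III}
A half with $\delta>0$ that is not of type {\rm II} has type {\rm III}, and satisfies $0<q<\frac12$, $B<0$ and $D>0$ on $(t_0,t_*]$. If it lies around $\s S^2$, then $p(t_*)<0$.
\end{lemma}
\begin{proof}
The functions $F=2hq-p$ and $\tau=(1-4q^2)B-lC$ satisfy
\[
\dot F=(16hq^2+6pq-9h)F+8h^2q(1-4q^2),\qquad\dot\tau=-6l\tau+24qBF.
\]
Assume that $0<q<\frac12$ on $(t_0,t_1]$, where $t_1<t_*$, and that at $t_1$
\begin{equation}\label{eq:region}
0<q<\tfrac12,\qquad B<0,\qquad C\le0,\qquad F>0,\qquad\tau<0.
\end{equation}
We claim that~\eqref{eq:region} persists up to $t_*$. If it holds on $[t_1,t_2)$, then $C<0$, $F>0$ and $\tau<0$ at $t_2$. At that time, $q=0$ would give $\tau=-\frac32hC\ge0$, and $q=\frac12$ would give $\dot q=-2F<0$. Both are impossible. If $B(t_2)=0$, then $\tau=-lC$ forces $l<0$, hence $p<0$. But $y>0$ by Lemma~\ref{lem:psi}, so $B=-lp-qy<0$. This proves the claim. Where~\eqref{eq:region} holds we have $-\frac8{49}<p<2hq\le h$. Hence $D>0$ there, and $-\frac8{49}<p(t_*)<0$.

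Around $\s S^2$, conditions~\eqref{eq:region} hold for small $t$, since $F=a_1b_2-a_2b_1\sim\frac23\delta t$ and $\tau\sim-\frac12\delta\eps t^2$. So this case is finished.

Around $\s S^3$, let $t_1$ be the first time after $t_0$ at which $C=0$, $q=\frac12$ or $t=t_*$. At a zero of $q$ we have $\dot q=3p=\frac32C$, and $p=q=0$ is excluded by uniqueness for~\eqref{eq:ode}. So $q>0$ on $(t_0,t_1]$. There $C=2p(1-2q^2)-2hq\ge0$ gives $p\ge0$. It follows that $p$ decreases, $p<\frac12$, $B<0$ and $D>0$.

Suppose that $q(t_1)=\frac12$. Then $2a_1=\dot b_1\le0$ at $t_1$, so $a_1<0$ by Lemma~\ref{lem:hom}. Also $C=-a_1>0$ and $A=p^2-\frac14-hp<0$. By Lemma~\ref{lem:II} the half has type II, contrary to our assumption. So either $t_1=t_*$ and we are done, or $C(t_1)=0$ and $h(t_1)>0$. In the latter case $h=l(1-2q^2)$, $F=lq(1-4q^2)>0$ and $\tau=(1-4q^2)B<0$ at $t_1$, and the claim applies.
\end{proof}

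\begin{proof}[Proof of Proposition~\ref{prop:ode}]
On their common orbit, the two halves have the same $|p|$, $|q|$ and $pAC$, and opposite values of $pq$. So both have type III, and $\delta>0$ for both. Since $q(t_*)>0$ for both, their normalizations differ by $(h,p,q)\mapsto(-h,-p,q)$. This map preserves $B$ and $D$, and changes the signs of $a_1$, $a_2$ and $C$. By Lemmas~\ref{lem:start} and~\ref{lem:III}, at most one half lies around $\s S^2$, part (i) holds, and the only zeros of $q$ are the times $t_0$ of the halves around $\s S^3$.

To prove (iii), let $h_0$ and $p_0$ be the values at such a time, and suppose that $h_0\le p_0$. From $3p_0\geq 3h_0>1-4p_0^2$ we get $\frac14<p_0<\frac12$. By~\eqref{eq:ab}, $a_1\le0$ on $[t_0,t_*]$. On this interval we thus have $0\le h\le p\le p_0$ and, with $m=1+3p_0^2$,
\[
-\dot h\le m,\qquad\dot q\le3p_0,\qquad-\dot a_1\ge1-2q>0.
\]
Hence $t_*-t_0\ge h_0/m$ and
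\[
p(t_*)=-a_1(t_*)\ge p_0-h_0+\int_0^{h_0/m}(1-6p_0s)\,ds\ge\frac{p_0}{(1+3p_0^2)^2}\ge\frac8{49}.
\]
For the second inequality, note that the preceding expression decreases in $h_0$, and put $h_0=p_0$. For the third, the function of $p_0$ first increases and then decreases on $[\frac14,\frac12]$, with end values $\frac{64}{361}$ and $\frac8{49}$. The other half now has $p(t_*)\le-\frac8{49}$, contradicting Lemma~\ref{lem:psi}. So $h_0>p_0>0$, which is (iii).

On $(0,t_0]$ we have $C>0$ and $a_2>0$. We also have $a_1>0$ there, because $a_1(t_0)>0$ and $\dot a_1=-2b_1<0$ at any zero. So all zeros of $a_1$, $a_2$ and $C$ lie where $0<q<\frac12$, and there $\dot a_j<0$ at each zero of $a_j$. Since $a_j$ is positive near the first singular orbit and negative near the second, (ii) follows.
\end{proof}

\begin{lemma}\label{lem:eig}
No number is an eigenvalue of $\W$ for all $t$ in an interval.
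\end{lemma}
\begin{proof}
By analyticity it would be an eigenvalue near an orbit $\s S^3$. There $B=O(t^3)$, so by~\eqref{eq:W} the eigenvalues are $-D$, $A+C$, $A-C$, $-3A$ and $2D-A$, up to $O(t^3)$. Their terms of order two are $5$, $-14$, $8$, $9$ and $-7$ times $\eps\beta$, and none is zero.
\end{proof}

\section{Totally geodesic surfaces}\label{sec:surf}

Let $\Sigma$ be a totally geodesic surface in any nearly K\"ahler $6$-manifold, with tangent plane $V$ and oriented orthonormal frame $e,f$. The covariant derivative of the K\"ahler form $\omega$ is a $3$-form, so $\gamma=\langle Je,f\rangle$ is constant. We orient the universal cover of $\Sigma$ so that $\gamma\ge0$. Put
\[
u=\tfrac12(e-if),\qquad v=\tfrac12(e+if),\qquad P=\tfrac i2(ef^*-fe^*)=uu^*-vv^*.
\]
The vectors $u$ and $v$ are Hermitian orthogonal, with squared norms $s_1=\frac12(1+\gamma)$ and $s_2=\frac12(1-\gamma)$. Write the curvature of $\Sigma$ as $1+2k$. As $W(e,f)=-2i\W(P)$ preserves $V$,
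\begin{equation}\label{eq:tg}
\W(P)u=ku,\qquad\W(P)v=-kv,\qquad[\W(P),P]=0.
\end{equation}
If $\gamma<1$, the kernel of $P$ is spanned by a unit vector $\nu$ proportional to $T(e,f)$. Since $\W(P)$ is traceless,
\begin{equation}\label{eq:tgN}
\W(P)=kQ,\qquad Q=\frac{uu^*}{s_1}-\frac{vv^*}{s_2}=2P-\gamma(1-\nu\nu^*).
\end{equation}
In particular, $2k$ is an eigenvalue of $\W$ if $\gamma<1$ and $k\gamma=0$. Along a geodesic of $\Sigma$ with velocity $e$, the vector $N=-\frac i4T(e,f)$ is Hermitian orthogonal to $u$ and $v$, and
\begin{equation}\label{eq:transport}
\bar\nabla_eu=N,\qquad\bar\nabla_ev=-N,\qquad\bar\nabla_eN=\tfrac12T(e,N).
\end{equation}

We return to $M$ as in Theorem~\ref{th:A}. We will use the classical fact that the tangential part of a Killing field along a totally geodesic submanifold is again a Killing field.

\begin{lemma}\label{lem:flat}
Let $\Sigma$ be a complete flat totally geodesic surface. If $V\perp\partial_t$ at a point of a principal orbit, then $V\subseteq\Hor$ and $P_{11}=P_{22}$ at that point.
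\end{lemma}
\begin{proof}
Bounded Killing fields of the plane are parallel, so $\langle\nabla_fX,e\rangle=0$ for every $X\in\mathfrak g$. For the generator of the isotropy group this reads $0=\langle Ie,f\rangle=P_{11}-P_{22}$. Now choose $e\in\Hor$, and take $X$ in the sum of the nontrivial isotropy submodules of $\mathfrak g$. The values of these fields fill $\Hor$. They are odd under $\operatorname{diag}(1,-1,-1)$, so $\langle\nabla_{\Hor}X,\Hor\rangle=0$. Using $[X,\xi]=0$ we get $\eta(f)\langle\nabla_X\xi,e\rangle=0$. Since $D\neq0$, the operator $\nabla\xi$ is invertible on $\Hor$. Thus $\eta(f)=0$.
\end{proof}

For spheres, topology provides a point at which $V$ is in special position.

\begin{lemma}\label{lem:diag}
Let $\Sigma$ be a totally geodesic round $2$-sphere that avoids the singular orbits, and on which $t$ is not constant. Then $P$ is diagonal at some point. If $\gamma<1$, then also $k\gamma\neq0$, and $N_1N_2\bar N_0^2$ is real everywhere.
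\end{lemma}
\begin{proof}
The assertion on $k\gamma$ follows from Lemma~\ref{lem:eig}. We show first that at each point $P$ is real in some frame, which implies the assertion on $N$. By continuity, we may assume that $C\neq0$ and $D\ne-2k$. The $00$ entry of $[\W(P),P]=0$ is $C\Im(P_{10}P_{20})=0$, so we can make $P_{10}$ and $P_{20}$ real. If $\gamma<1$, then~\eqref{eq:tgN} gives
\[
(\W-2k)P=k\gamma(\nu\nu^*-1).
\]
So the entries $10$ and $20$ of $\nu\nu^*$ are real, and $P_{12}$ is a real multiple of $\nu_1\bar\nu_2$. If $\nu_0\ne0$, this shows that $P$ is real. If $\nu_0=0$, then $P_{10}=P_{20}=0$, as we may also assume that $2k$ is not an eigenvalue of $\W$, and a change of frame makes $P_{12}$ real. If $\gamma=1$, the same distinction, according to $u_0$, applies to $P=uu^*$.

Suppose that $P$ is nowhere diagonal. The function $P_{10}^4+P_{02}^4+P_{12}^2$ is positive in a frame where $P$ is real, and a change of frame multiplies it by $\lambda^4$. So the frames in which it is positive form a fourfold covering of the sphere, which has an analytic section. In this section $P_{12}$ is real, and $(P_{10},P_{02})$ is real or imaginary at each point. By analyticity one alternative holds everywhere. After a constant change of frame, $P$ is therefore real on all of $\Sigma$. Its eigenline bundle $\C u$ is then the complexification of a real line bundle on the sphere, so it is trivial. This is absurd, because $e\mapsto u$ identifies it with $T\Sigma$.
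\end{proof}

\section{The examples}\label{sec:ex}

\subsection{The singular orbits}
By Lemma~\ref{lem:exp} and~\eqref{eq:tg}, an orbit $\s S^3$ has constant curvature $1+\frac54\eps=\frac94+5\delta$, and an orbit $\s S^2$ has curvature $1+3\eps=4+4\delta$. Recall that $\delta>0$. The great spheres of an orbit $\s S^3$ are totally real and mutually $\s G$-congruent.

\subsection{The curve $\s Z$}
This is the component through a principal point of the fixed set of its isotropy group. Its tangent plane is $\C E_0$. Its curvature $1-4A$ is not constant, by Lemma~\ref{lem:exp}.

\subsection{The Lagrangians $\s L$ and $\s L'$}
Equations~\eqref{eq:str}, \eqref{eq:kappa} and~\eqref{eq:W} express $d\theta_j$ and $d\alpha$ in terms of $h,p,q$. By Cartan's equivalence theorem, a linear substitution preserving them is induced by a local isometry. This extends to $M$, which is analytic, complete and simply connected. The substitution $z\mapsto\bar z$ thus gives an involution fixing any prescribed principal point. The component $\s L$ of its fixed set through that point is Lagrangian, with tangent space $\R^3$.

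If $p(t_*)=0$, the solution of~\eqref{eq:ode} is invariant under the reversal of $t$ about $t_*$. Then $z\mapsto(-\bar z_0,\bar z_1,-\bar z_2)$ gives an involution exchanging the singular orbits. A component $\s L'$ of its fixed set lies in $\{t=t_*\}$ and is Lagrangian, with tangent space $i\R\oplus\R\oplus i\R$. Conversely, if the singular orbits are congruent, then the spectrum of $S$ on the orbit halfway between them is symmetric about zero. So $l=h=0$ there, and $p=0$ by Proposition~\ref{prop:ode}(ii).

\subsection{Spheres in principal orbits}\label{sub:spheres}
This construction does not need completeness. A unit vector $z\in\Hor$ defines an invariant plane field $V=\operatorname{span}\{z,Iz\}$ on a principal orbit. By~\eqref{eq:kappa}, the $\Hor$-component of $\nabla_VV$ lies in $V$. So $V$ has totally geodesic leaves exactly when the three expressions in~\eqref{eq:forms} vanish, that is, when
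\begin{equation}\label{eq:leaf}
q\Im\rho=0,\qquad a_1|z_1|^2=-(1-q)\Re\rho,\qquad a_2|z_2|^2=(1+q)\Re\rho.
\end{equation}
The leaves are oriented and homogeneous, with $P=\operatorname{diag}(0,|z_1|^2,-|z_2|^2)$ up to sign.

On the unique orbit where $a_j=0$, the plane $V=\C E_j$ is a solution. Its leaves are the spheres $\s S^2_j$. Their curvature $1+2(D-w_j)$ equals $3+2q$ for $j=1$ and $3-2q$ for $j=2$, where $0<q<\frac12$.

\begin{lemma}\label{lem:leaf}
For $M$ as in Theorem~\ref{th:A}, there are no other solutions of~\eqref{eq:leaf}.
\end{lemma}
\begin{proof}
We have $a_1a_2|\rho|^2=-(1-q^2)(\Re\rho)^2$. If $\rho\neq0$, then either $q=0$ and $a_1a_2\le0$, or $\rho$ is real and $D=0$. Both contradict Proposition~\ref{prop:ode}. So $z\in\C E_j$ for some $j$, and then $a_j=0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Arbitrary nearly K\"ahler manifolds}

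\begin{proof}[Proof of Theorem~\ref{th:D}]
We pass to the cone, as is done for hypersurfaces in~\cite{LR}. We may assume that the submanifold $\Sigma$ is simply connected. Its cone $\widehat\Sigma$ is totally geodesic in $\widehat M$, so the $\s G_2$-form $\phi=\frac13d(r^3\omega)$ and $\star\phi$ restrict to parallel forms on it. If $\Sigma$ is three-dimensional and not Lagrangian, then $\phi|_{\widehat\Sigma}\neq0$. If $\dim\Sigma=4$, then $\star\phi|_{\widehat\Sigma}\ne0$, because $\s G_2$ is transitive on $5$-planes. In both cases Hodge duality gives a nonzero parallel vector field on $\widehat\Sigma$. By Gallot~\cite{Gal}, a cone over a complete manifold is flat if its holonomy is reducible. So $\Sigma$ has constant curvature $1$.
\end{proof}

\subsection{Complete manifolds of cohomogeneity one}
In this subsection $M$ is as in Theorem~\ref{th:A}, and $\Sigma$ is a complete totally geodesic submanifold which is a surface or is Lagrangian. Its tangent space is denoted by $V$, and determines $\Sigma$.

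\begin{proposition}\label{prop:radial}
Suppose that $\Sigma$ is not contained in a singular orbit and is not $\s G$-congruent to $\s Z$ or $\s L$. Then its curvature operator has constant eigenvalues. If $\Sigma$ is a surface, it is flat or is covered by a round sphere.
\end{proposition}
\begin{proof}
Assume that $\partial_t\in V$ at all principal points. Then $\Sigma$ contains a normal geodesic, and $V\cap\partial_t^\perp$ is invariant under $S$ and $W(\cdot,E_0)E_0$. Near an orbit $\s S^3$ we have $pC-qB\neq0$, so the corresponding real matrices in~\eqref{eq:ops} do not commute. They generate all real $2\times2$ matrices, and the commutator of the two operators kills $\xi$ and is invertible on $\Hor$. Hence $V$ is the sum of $\R E_0$ or $\C E_0$ with $\{z\in\Hor:z_1,\bar z_2\in U\}$, for a real subspace $U\subseteq\C$. Up to the isotropy group, $V=\C E_0$ or $V=\R^3$, and both are excluded.

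So $\partial_t\notin V$ at some principal point. There the tangential parts of the fields in $\mathfrak g$ span $V$. Thus $\Sigma$ is locally homogeneous near that point, and analyticity gives the first assertion. The second follows because the hyperbolic plane has no nonzero bounded Killing field.
\end{proof}

\begin{proposition}\label{prop:const}
If $\Sigma$ lies in a principal orbit, it is $\s G$-congruent to $\s S^2_1$, $\s S^2_2$ or $\s L'$.
\end{proposition}
\begin{proof}
The form $\langle Sz,z\rangle$ vanishes on $V$, and $V\cap\Hor\neq0$. So $q\ne0$ by Proposition~\ref{prop:ode}(iii). Along a geodesic of $\Sigma$ with velocity $z$ we have $z_0=i\eta(z)$, and $z'=-\kappa(z)z$ gives
\begin{equation}\label{eq:geo}
\eta(z)'=-2q\Im\rho,\qquad(\Im\rho)'=\eta(z)H(z),\qquad0=\langle Sz,z\rangle'=C\eta(z)\Im\rho,
\end{equation}
where $H(z)=(l-2h)\Re\rho+b_2|z_1|^2-b_1|z_2|^2$. The forms $\langle Sz,z\rangle$, $\Im\rho$ and $H$ are Hermitian on $(\Hor,I)$. Note that a real subspace on which two independent Hermitian quadratic forms vanish lies in an $I$-complex line. Indeed, the forms vanishing on the real span of a complex basis are all proportional.

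\emph{The case $\eta|_\Sigma=0$.} Here $\Im\rho=0$ on $V$ by~\eqref{eq:geo}. So $V$ is an $I$-complex line, and it satisfies~\eqref{eq:leaf} because $\xi$ and $\partial_t$ are normal to $\Sigma$. By Lemma~\ref{lem:leaf}, $\Sigma$ is one of the $\s S^2_j$.

\emph{The case $\eta|_\Sigma\ne0$, $C\ne0$.} Near a point with $\eta|_V\neq0$, \eqref{eq:geo} gives $\Im\rho=0$ and then $H=0$ on $V$. So the projection of $V$ to $\Hor$ lies in the $I$-complex line through a unit vector $z\in V\cap\Hor$. The form of $S$ vanishes on this line and on $V$, hence $l=0$. Now
\[
0=\langle Sz,z\rangle+2pH(z)=-2qy\Re\rho,
\]
and $y\ne0$ by Lemma~\ref{lem:hom}. Thus $\rho=0$ and $z\in\C E_j$ for some $j$, whence $a_j=b_{3-j}=0$. This contradicts Proposition~\ref{prop:ode}(ii).

\emph{The case $\eta|_\Sigma\ne0$, $C=0$.} If $\Sigma$ is Lagrangian, then $\xi\in V$. So $l=0$, and hence $p=h=0$. Therefore $\Re\rho=0$ on $V$, and up to isotropy $V$ contains a unit vector $z=(0,x_1,ix_2)$ with $x_1,x_2\in\R$. As $d\omega|_\Sigma=0$, the space $V$ is closed under $T$, so it contains $T(\xi,z)=(0,x_2,-ix_1)$. Thus $\Sigma=\s L'$.

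If $\Sigma$ is a surface, then $\gamma<1$, since a complex line orthogonal to $\partial_t$ lies in $\Hor$. There is a point where $V\subseteq\Hor$: in the flat case by Lemma~\ref{lem:flat}, and otherwise because a $1$-form on a sphere has a zero. At this point $w_1P_{11}+w_2P_{22}=0$ by~\eqref{eq:tgN}. We have $0<q<\frac12$, so $w_1w_2<0$ by~\eqref{eq:C0}, and $P_{11}P_{22}\geq0$. Since $P$ is indefinite, $P_{12}\ne0$. The entries $12$ and $11$ of~\eqref{eq:tgN} now give $2k=-D$ and $(3D-2w_1)P_{11}=3DP_{22}$. But
\[
3D(w_1+w_2)-2w_1w_2=-4\Lambda^2q^2(1-q^2)\ne0,
\]
so $P_{11}=P_{22}=0$ and $\gamma=0$. Hence $\W(P)=-DP$ on all of $\Sigma$. By~\eqref{eq:C0} we have $w_j+D\neq0$, so $P_{10}=P_{20}=0$ everywhere. Choosing $e\in\Hor$ gives $P_{j0}=\frac12e_j\eta(f)$ for $j=1,2$. Therefore $\eta|_\Sigma=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sing}
If $\Sigma$ is a surface of constant curvature with $\gamma>0$ that meets a singular orbit, then $\Sigma$ is an orbit $\s S^2$.
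\end{lemma}
\begin{proof}
Suppose that $\gamma<1$. The traceless part $X$ of $P$ has the distinct eigenvalues $d_0=-\frac\gamma3$ and $d_\pm=\frac\gamma6\pm\frac12$, and $\W(X)\nu=0$. At a point of $\s S^3$, this says that $d_0/4$ is an eigenvalue of $\Theta X$, hence of $X$. So $\gamma\in\{0,\pm2\}$, which is impossible.

At a point of $\s S^2$, let $c_j$ be the components of $E_1$ in a unitary eigenbasis of $X$, and let $x=\sum d_j|c_j|^2$. In this basis $4\W_2(X)$ is diagonal, so $c_i\bar c_j(5x-d_i-d_j)=0$ for $i\ne j$. Thus some $c_m$ vanishes. If only one $c_j$ is nonzero, the diagonal entries are $9d_j$ and $d_i-4d_j$ for $i\neq j$. If $c_i$ and $c_j$ are nonzero, then $5x=-d_m$, and the entries in the positions $m$ and $i$ are $\frac95d_m$ and $\frac35(5d_j+d_m)$. The entry in position $0$ vanishes, so $d_0=0$, $d_0=4d_\pm$ or $d_\pm=-5d_\mp$. Again $\gamma\in\{0,\pm2\}$.

Hence $\gamma=1$. Assume that $\Sigma$ is not an orbit $\s S^2$, and take a geodesic of $\Sigma$ leaving the singular orbit with unit velocity $z$. Along it $k=\operatorname{tr}(\W(P)P)$ is constant, and $\operatorname{tr}(\W(P)P')=0$ by~\eqref{eq:tg}, because $P'$ is a commutator with $P$. So $\operatorname{tr}(\dot\W(P)P)=0$. Divide by $t$ and let $t\to0$. In a limit frame, $E_0$ points along the normal part of $z$, and we find that $\operatorname{tr}(\W(zz^*)zz^*)$, with the components of $z$ fixed, has no $t^2$ term.

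At $\s S^3$ we have $z=(z_0,z_1,-\bar z_1)$ and $\Theta(zz^*)=\tilde z\tilde z^*$, where $\tilde z=(\bar z_0,\bar z_2,\bar z_1)$. By~\eqref{eq:tg}, $\tilde z$ is proportional or Hermitian orthogonal to $z$. In the first case $V$ contains a normal vector, so $\Sigma=\s Z$, whose curvature is not constant. In the second, $z_0^2=2|z_1|^2=\frac12$, and the trace is
\[
\tfrac18(3A+4C-D)=\eps\bigl(\tfrac12-6\beta\bigr)+O(t^3).
\]
At $\s S^2$ we have $z=(z_0,z_1,0)$ with $z_0>0$. By~\eqref{eq:tg}, either $z_1=0$ and $\Sigma=\s Z$, or $|z_1|^2=\frac25$ and the trace is
\[
\tfrac1{25}(11w_1-9w_2+4D)=\eps\bigl(-\tfrac3{10}+\tfrac9{10}\delta t^2\bigr)+O(t^3).
\]
In both cases the $t^2$ term is nonzero, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nonconst}
If $\Sigma$ is a surface of constant curvature, then $t$ is constant on $\Sigma$.
\end{proposition}
\begin{proof}
Suppose not. Then $\gamma>0$ by Lemma~\ref{lem:eig}.

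Let $\Sigma$ be flat. Along a sequence on which $t$ tends to its infimum, a subsequence of the tangent planes converges. The exponential image of the limit is a complete flat totally geodesic surface in the closure of $\Sigma$, with the same $\gamma$, on which $t$ attains its minimum. By Lemma~\ref{lem:sing}, it does so on a principal orbit. There Lemma~\ref{lem:flat} gives $P_{11}=P_{22}=\frac\gamma2$ and $|P_{12}|=\frac12$. Then $[\W(P),P]_{12}=-\gamma BP_{12}\ne0$, contradicting~\eqref{eq:tg}.

So we may assume that $\Sigma$ is a round sphere. By Lemmas~\ref{lem:sing} and~\ref{lem:diag}, $P$ is diagonal at some point. We expand our equations along geodesics from that point. As $\Sigma\ne\s Z$, there are three cases, up to exchanging indices.

\emph{The case $V=\C E_1$.} Here $a_1\ne0$, for otherwise $\Sigma$ lies in an orbit. The geodesic with initial velocity $E_1$ has real velocity $z$, with $z_0=a_1s+O(s^2)$ and, up to $O(s^3)$,
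\[
z_1=1-\tfrac12a_1^2s^2,\qquad z_2=\tfrac12a_1b_2s^2,\qquad t=t(0)+\tfrac12a_1s^2.
\]
The components $0$ and $2$ of $\W(zz^*)z=kz$ are
\begin{gather*}
(3w_1+w_2)z_1^2+(w_1+3w_2)z_2^2-2Cz_1z_2-w_1-w_2=k,\\
\bigl(2w_2z_0^2-2Dz_1^2+(D-w_2)z_2^2-k\bigr)z_2=Cz_0^2z_1.
\end{gather*}
At $s=0$ we also have $k=D-w_1$. So $k=2w_1$ and $3w_1=D\ne0$ there. The terms in $s^2$ give, by~\eqref{eq:der},
\[
a_1(3w_1+w_2)=-b_2C,\qquad a_1C=-4b_2w_1,
\]
and then~\eqref{eq:alg} gives $b_1C=4a_2w_1$. Hence $a_1a_2+b_1b_2=0$. It follows that $D=\frac34$, $w_1=\frac14$, $b_2=-a_1C$ and $a_2=b_1C$. The formula for $w_1$ now reads $a_1^2b_2(1-C^2)=0$. If $b_2=0$, then $a_2=0$. If $C^2=1$, then $l=a_1b_1(1-C^2)=0$ and $C=2p$, so $y=0$. Both contradict Lemma~\ref{lem:hom}.

\emph{The case $\gamma<1$, $\nu\in\C E_1$.} The unit vectors of $V$ are $(z_0\zeta,0,z_2\bar\zeta)$ with $|\zeta|=1$, for fixed nonzero $z_0,z_2$. In such a direction,~\eqref{eq:transport} gives, at $s=0$,
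\[
N_0'=b_1z_2N_1\bar\zeta-\tfrac12\bar z_2\bar N_1\zeta,\qquad N_2'=\tfrac12\bar z_0\bar N_1\bar\zeta.
\]
By Lemma~\ref{lem:diag}, $N_1N_2'(\bar N_0')^2$ is real for all $\zeta$. This is impossible, since it has a nonzero term in $\bar\zeta^3$ and no term in $\zeta^3$.

\emph{The case $\gamma<1$, $\nu\in\C E_0$.} At $s=0$ we may write $u=z_1E_1$ and $v=z_2E_2$, with $|z_j|^2=s_j$ and $\rho\ne0$. The $00$ entry of~\eqref{eq:tgN} gives $w_1s_1=w_2s_2$, and we call this number $\sigma$. In particular $w_1w_2\geq0$, so $C\ne0$ by~\eqref{eq:C0} and Proposition~\ref{prop:ode}(ii). Put
\[
\mu_1=a_1s_1+b_1\bar\rho+\tfrac12\rho,\qquad\mu_2=a_2s_2-b_2\bar\rho-\tfrac12\rho,\qquad\chi=\tfrac12(\bar\rho\mu_1+\rho\bar\mu_2).
\]
Both $\mu_j$ have imaginary part $q\Im\rho$. Their simultaneous vanishing is~\eqref{eq:leaf}, which Lemma~\ref{lem:leaf} excludes.

At $s=0$ we have $N=\frac12\bar\rho E_0$. From~\eqref{eq:transport} and $N\perp u,v$ we get, to first order, $u_0=\bar\mu_1s$, $v_0=\bar\mu_2s$ and $\bar z_jN_j=-\frac12\bar\rho\mu_js$ for $j=1,2$. A second integration gives, up to $O(s^3)$,
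\[
z_2\bar u_2=-\tfrac12(\mu_1\bar\mu_2+\chi)s^2,\qquad\bar z_1v_1=-\tfrac12(\mu_1\bar\mu_2-\chi)s^2.
\]
The leading terms of the entries $10$, $20$ and $12$ of~\eqref{eq:tgN} are therefore
\begin{equation}\label{eq:jets}
(k-\sigma)\mu_1=C\bar\rho\bar\mu_2,\qquad(k-\sigma)\mu_2=C\bar\rho\bar\mu_1,\qquad D(\gamma\mu_1\bar\mu_2+\chi)=-2k\chi.
\end{equation}
The first two equations show that $|\mu_1|=|\mu_2|\ne0$ and that $\rho\mu_1\mu_2$ is real. So $\mu_2=-\bar\mu_1$ or $\mu_2=\mu_1$. If $\mu_2=-\bar\mu_1$, then $\rho$ is real and $\chi=0$, and the third equation fails. If $\mu_2=\mu_1$, substitute
\[
a_1s_1=\Re\mu_1-(1-q)\Re\rho,\qquad a_2s_2=\Re\mu_1+(1+q)\Re\rho
\]
in the formulas for $w_1$ and $w_2$. This yields
\[
0=s_1s_2(w_2s_2-w_1s_1)=\gamma|\mu_1|^2+\chi.
\]
The third equation of~\eqref{eq:jets} then gives $k\gamma|\mu_1|^2=0$, contradicting Lemma~\ref{lem:diag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
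The entries of Table~\ref{table} were described in Section~\ref{sec:ex}. A totally geodesic surface in a singular orbit is $\s S^2$ or a great sphere of $\s S^3$. All other surfaces are covered by Propositions~\ref{prop:radial}, \ref{prop:nonconst} and~\ref{prop:const}.

Let $\Sigma$ be Lagrangian and different from $\s S^3$ and $\s L$. Then $\W$ preserves $i\,\mathfrak{so}(V)$, and its eigenvalues there are those of the curvature operator of $\Sigma$ minus one. They are constant by Proposition~\ref{prop:radial}. So $t$ is constant on $\Sigma$ by Lemma~\ref{lem:eig}, and $\Sigma=\s L'$ by Proposition~\ref{prop:const}.

Any other example of dimension three or four has curvature $1$ by Theorem~\ref{th:D}. It would contain a totally geodesic surface of curvature $1$ that is not $J$-holomorphic, and there is none in the table. By~\cite[Theorem~6.7]{LR}, a complete nearly K\"ahler $6$-manifold of non-constant curvature has no totally geodesic hypersurface. The statement on maximality follows, since a Lagrangian contains no $J$-holomorphic curve.
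\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The homogeneous case is in~\cite{LR}, and Theorem~\ref{th:A} completes (i). By~\cite[Corollary~6.10]{LR}, a maximal totally geodesic submanifold of $\widehat M$ is a hypersurface or the cone over a maximal one of $M$. As $\widehat M$ has holonomy $\s G_2$, it has no totally geodesic hypersurface~\cite[Theorem~1.2]{JMS}. Cones over $J$-holomorphic curves and over Lagrangians are associative and coassociative, respectively, so (ii) follows.
\end{proof}

\subsection{Intermediate K\"ahler angles}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Put $(h,p,q)=(\frac12\cos\varphi,\frac12,0)$ and $m=\sqrt{1+h^2}$. On the two factors of $\s G$, choose left-invariant forms $\alpha_\pm$ (real) and $\sigma_\pm$ (complex) with
\[
d\sigma_\pm=-i\alpha_\pm\wedge\sigma_\pm,\qquad i\,d\alpha_\pm=3m(m\mp p)\,\sigma_\pm\wedge\bar\sigma_\pm.
\]
Let $o_\pm\in\R^2$ be unit eigenvectors of $\left(\begin{smallmatrix}h&1\\1&-h\end{smallmatrix}\right)$ for the eigenvalues $\pm m$, and define $\alpha,\eta,\theta$ by
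\[
\alpha_\pm=\alpha+(p\mp\tfrac32m)\eta,\qquad\theta_0=i\eta,\qquad(\theta_1,\bar\theta_2)=\sigma_+o_++\sigma_-o_-.
\]
These forms satisfy the first equation of~\eqref{eq:str}, with $\kappa$ as in~\eqref{eq:kappa}. So they define an invariant $\s{SU}(2)$-structure on $\s G/\Delta\s U(1)\cong\s S^2\times\s S^3$ which is nearly hypo, that is, which satisfies the restriction of the nearly K\"ahler equations to a hypersurface. By~\cite[Sections~2 and~3]{FH}, every such structure is induced on an orbit of an invariant nearly K\"ahler structure on a product with an interval. On that orbit $(h,p,q)$ has the chosen value, since it can be read off from $d\eta$ and $d\theta_1$.

There $w_1w_2-C^2=p^2(p^2-h^2-4)\neq0$, so the image of $W$ generates $\mathfrak{su}(3)$ at all nearby points. The holonomy algebra of the cone thus contains the stabilizer of $\partial_r$ in $\mathfrak g_2$ at those points. This subalgebra is maximal and $\partial_r$ is not parallel, so the holonomy is $\s G_2$.

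Equations~\eqref{eq:leaf} are solved by
\[
|z_1|^2=\tfrac12(1+\cos\varphi),\qquad|z_2|^2=\tfrac12(1-\cos\varphi),\qquad\Re\rho=\tfrac14\sin^2\varphi,
\]
which is possible because $|\rho|=\frac12\sin\varphi$. A leaf $\Sigma$ is totally geodesic, has K\"ahler angle $\varphi$, and has $k=D-w_1|z_1|^2=1-\frac38\sin^2\varphi>0$. So it is a round sphere.

Suppose that $\Sigma$ lies in a larger totally geodesic submanifold, with tangent space $V'$ at a point of $\Sigma$. The operator $W(e,f)=-2kI$ preserves $V'$. Hence $V'=V_0\oplus V_1$, where $V_0\subseteq\C E_0$ and $V_1$ is $V$ or $\Hor$.

Assume that $V_0$ contains a unit vector $\lambda E_0$. The eigenlines of the last matrix in~\eqref{eq:ops} have K\"ahler angle with cosine $|B|/\sqrt{B^2+C^2}=h/\sqrt{h^2+4}$, which differs from $\cos\varphi=2h$. So $V_1=\Hor$. As $V'$ is proper, $i\lambda E_0$ is normal to it, and the Codazzi equation gives $\langle W(x,\lambda E_0)i\lambda E_0,x'\rangle=0$ for all $x,x'\in\Hor$. This is false, because $C\neq0$.

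Therefore $V'=\Hor$ at every point of $\Sigma$, so $\Hor^\perp$ is parallel along $\Sigma$. But $\nabla_eE_0=Se$ is a nonzero vector of $\Hor$. This contradiction shows that $\Sigma$ is maximal.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bar} C.~B\"ar, \emph{Real Killing spinors and holonomy}, Comm. Math. Phys. \textbf{154} (1993), 509--521.
\bibitem{Bry} R.~L. Bryant, \emph{On the geometry of almost complex $6$-manifolds}, Asian J. Math. \textbf{10} (2006), 561--605.
\bibitem{But} J.-B. Butruille, \emph{Classification des vari\'et\'es approximativement k\"ahleriennes homog\`enes}, Ann. Global Anal. Geom. \textbf{27} (2005), 201--225.
\bibitem{Fer} D.~V. Ferreira, \emph{Totally geodesic submanifolds of a complex flag}, arXiv:2608.17640.
\bibitem{FH} L.~Foscolo, M.~Haskins, \emph{New $\s G_2$-holonomy cones and exotic nearly K\"ahler structures on $S^6$ and $S^3\times S^3$}, Ann. of Math. (2) \textbf{185} (2017), 59--130.
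\bibitem{Gal} S.~Gallot, \emph{\'Equations diff\'erentielles caract\'eristiques de la sph\`ere}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 235--267.
\bibitem{JMS} T.~Jentsch, A.~Moroianu, U.~Semmelmann, \emph{Extrinsic hyperspheres in manifolds with special holonomy}, Differential Geom. Appl. \textbf{31} (2013), 104--111.
\bibitem{LR} J.~M. Lorenzo-Naveiro, A.~Rodr\'iguez-V\'azquez, \emph{Totally geodesic submanifolds of the homogeneous nearly K\"ahler $6$-manifolds and their $\s G_2$-cones}, arXiv:2411.11261.
\bibitem{PS} F.~Podest\`a, A.~Spiro, \emph{Six-dimensional nearly K\"ahler manifolds of cohomogeneity one}, J. Geom. Phys. \textbf{60} (2010), 156--164.
\bibitem{Zhou} Y.~Zhou, \emph{A gluing construction for nearly K\"ahler and nearly parallel $\s G_2$-structures}, arXiv:2612.29430.
\end{thebibliography}
\end{document}
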